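\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[plainpages=false]{hyperref}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Minimal orbits and K\"ahler-Ricci flow]{Minimal Lagrangian orbits and type II
singularities of K\"ahler-Ricci flow on Fano $G$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a complex semisimple Lie group with maximal compact subgroup $K$, and let $M$ be a
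Fano compactification of $G$ without K\"ahler-Einstein metrics. Li, Tian and Zhu proved that the
K\"ahler-Ricci flow on $M$ starting from a $K\times K$-invariant metric is of type II. We give a
short proof. The submanifold $K\subset M$ is minimal and Lagrangian, so a curvature bound gives a
lower bound for its volume, and this one number controls the K\"ahler potential on all of $M$.
We also prove the extension to reductive groups and arbitrary initial metrics, without using the
Hamilton-Tian conjecture or the uniqueness of limits of the flow.
\end{abstract}

\maketitle

\section{Introduction}

On a Fano manifold $M$ of dimension $n$, the normalized K\"ahler-Ricci flow
\begin{equation}\label{flow}
\frac{\partial\omega(t)}{\partial t}=-\Ric(\omega(t))+\omega(t),\qquad
\omega(0)=\omega_0\in2\pi c_1(M),
\end{equation}
exists for all $t\ge0$ \cite{Cao}. A solution is of \emph{type I} if its curvature is bounded on
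$M\times[0,\infty)$, and of \emph{type II} otherwise. By Perelman's work, a type I solution
subconverges smoothly to a K\"ahler-Ricci soliton, whose complex structure may differ from that
of $M$. The Hamilton-Tian conjecture, now a theorem \cite{CW,Bam}, allows singular limits in
general. The first examples of type II solutions were found by Li, Tian and Zhu \cite{LTZ} among
group compactifications.

Let $G$ be a complex reductive Lie group and $K$ a maximal compact subgroup. A
\emph{$G$-manifold} is a compact connected complex manifold with a holomorphic action of
$G\times G$ and an open dense orbit equivariantly isomorphic to $G$. The main theorem of
\cite{LTZ} is the following.

\begin{theo}\label{main}
Suppose that $G$ is semisimple and that the Fano $G$-manifold $M$ has no K\"ahler-Einstein
metric. If $\omega_0$ is $K\times K$-invariant, then the solution of \eqref{flow} is of type II.
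\end{theo}

It applies to Delcroix's K-unstable compactifications of $\mathrm{SO}_4(\mathbb C)$ and
$\mathrm{Sp}_4(\mathbb C)$ \cite{Del1,Del2}. In \cite[Theorems 6.2 and 7.3]{LTZ} it is extended
as follows.

\begin{theo}\label{general}
Suppose that $G$ is reductive and that the Fano $G$-manifold $M$ has no K\"ahler-Ricci soliton.
Then the solution of \eqref{flow} is of type II for every $\omega_0\in2\pi c_1(M)$. When $G$ is
semisimple, it is enough to assume that $M$ has no K\"ahler-Einstein metric.
\end{theo}

In both theorems the point is to exclude a jump of complex structure in a smooth limit. In
\cite{LTZ} this is done by following the group action through Kodaira embeddings, proving that
the limit is again a $G$-manifold, and then identifying this $G$-manifold with $M$. Tian and Zhu
\cite{TZ} later determined the limit of the flow by studying a real Monge-Amp\`ere equation. This
gives another proof, in which the blow-up of curvature is deduced from the argument of
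\cite[Lemma 4.4]{LTZ}. Algebraic descriptions of the limit are given in \cite{LL,WZ2}. In
\cite{LTZ,TZ}, the passage to non-invariant $\omega_0$ rests on the Hamilton-Tian conjecture and
on the independence of the limit from the initial metric \cite{HL,WZ1}.

In this paper we replace the study of the limit by an a priori estimate on $M$ itself. Up to the
centre of $G$, an invariant metric with bounded curvature and diameter is uniformly equivalent to
a fixed metric (Proposition \ref{estimate}). The reason is that $K\subset M$ is a minimal
Lagrangian submanifold after a central translation. Being minimal, it cannot have small volume.
Being Lagrangian, its volume computes the volume form of $M$ at the identity of $G$. Convexity and
the Green function then bound the K\"ahler potential everywhere. Theorem \ref{main} follows
quickly, with no projective embeddings, root systems, polytopes or classification theory. For
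Theorem \ref{general} we show that holomorphic vector fields stay bounded along any type I flow
(Proposition \ref{fields}), so that the metrics can be averaged over $K\times K$.

The plan of showing that a smooth limit is biholomorphic to $M$ comes from \cite{LTZ}. Convexity
of invariant potentials and their normalization by translations are used in \cite{WZ0,Del1}.
Finding minimal orbits by maximizing volume goes back to Hsiang \cite{Hs}; for minimal Lagrangian
orbits see Bedulli-Gori \cite{BG} and Pacini \cite{Pa}, who also relates their volume to the Ricci
form. Lemma \ref{length} adapts an argument of Sun and Wang \cite{SW}. To our knowledge, the use
of the orbit $K$ to obtain a $C^0$-estimate, and Proposition \ref{fields}, are new.

Section 2 fixes notation and states the standard results we use. The a priori estimate is proved
in Section 3 and Theorem \ref{main} in Section 4. Section 5 is needed only for Theorem
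\ref{general}.

\section{Preliminaries on $G$-manifolds}

For a K\"ahler form $\omega=\sqrt{-1}g_{j\bar k}dz^j\wedge d\bar z^k$ in $2\pi c_1(M)$, we write
$g$ for the Riemannian metric, $\Delta=g^{j\bar k}\partial_j\partial_{\bar k}$, and
$V=\int_M\omega^n$. The Ricci potential $h$ and the volume form $\nu$ are defined by
\[
\Ric(\omega)-\omega=\ddb h,\qquad \nu=e^h\omega^n,\qquad \int_M\nu=V.
\]
Thus $h$ vanishes somewhere, and $\Delta h=R-n$, where $2R$ is the scalar curvature of $g$. The
metric is a K\"ahler-Ricci soliton if $\nabla^{1,0}h$ is holomorphic.

\subsection{Invariant potentials}
Let $M$ be a Fano $G$-manifold with $G$ reductive. We regard $G$ as an open subset of $M$, with
identity element $e$. Let $Z$ be the centre of $G$, and let $\mathfrak g,\mathfrak k,\mathfrak z$
be the Lie algebras of $G,K,Z$. We fix a norm on $\mathfrak g$, and identify
$\xi\in\mathfrak g$ with the real vector field on $M$ that it generates by left multiplication.

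Denote by $\mathcal H$ the set of $K\times K$-invariant K\"ahler metrics in $2\pi c_1(M)$. It is
nonempty by averaging, and it is preserved by $Z$. Fix $\hat\omega\in\mathcal H$; its associated
objects carry a hat.

Choose a basis $\xi_1,\dots,\xi_n$ of $\mathfrak k$, let $X_j$ be the $(1,0)$-part of $\xi_j$,
and for $\omega\in\mathcal H$ put
\[
\rho=\rho_\omega=\det\big(g(X_j,\overline{X_k})\big)\in C^\infty(M).
\]
This function is positive on $G$. It vanishes on $M\setminus G$, since that invariant set
contains no open orbit. In particular $G$ is the complement of a divisor, so $G$ and $K$ are
connected, and the vectors in $\mathfrak g$ fixed by $\Ad K$ are exactly those of $\mathfrak z$.
On $G$ we have $\Ric(\omega)=-\ddb\log\rho$ and $\omega^n=\rho\,dV_G$, where $dV_G$ is a fixed
Haar measure, which is bi-invariant. Hence $\psi=-\log\rho-h$ is a $K\times K$-invariant function
on $G$ with
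\begin{equation}\label{psi}
\omega=\ddb\psi,\qquad \nu=e^{-\psi}dV_G.
\end{equation}
The difference $\varphi=\psi-\hat\psi=\log(\hat\nu/\nu)$ is smooth on $M$, and
\begin{equation}\label{MA}
\omega=\hat\omega+\ddb\varphi,\qquad \omega^n=e^{\hat h-h-\varphi}\,\hat\omega^n.
\end{equation}
Since $\nu$ and $\hat\nu$ have the same mass, $\varphi$ vanishes somewhere.

By the polar decomposition,
$U=\{k\exp(\sqrt{-1}\xi)\,|\ k\in K,\ \xi\in\mathfrak k,\ |\xi|\le1\}$ is a compact neighbourhood
of $K$ in $G$.

\begin{lem}\label{lipschitz}
There is a constant $A$ such that $|\psi-\psi(e)|\le A$ on $U$ for all $\omega\in\mathcal H$.
\end{lem}

\begin{proof}
For $\zeta\in\mathfrak g$, \eqref{psi} gives $L_\zeta\hat\nu=-(\zeta\hat\psi)\hat\nu$. So
$\zeta\hat\psi$ extends smoothly to $M$ and depends linearly on $\zeta$. Choose $A$ with
$|\zeta\hat\psi|\le A$ whenever $\zeta=\sqrt{-1}\xi$, $\xi\in\mathfrak k$, $|\xi|\le1$. For such
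$\xi$, the function $w\mapsto\psi(\exp(w\xi))$ is subharmonic on $\mathbb C$ and independent of
$\operatorname{Re}w$. Hence $u(s)=\psi(\exp(\sqrt{-1}s\xi))$ is convex on $\mathbb R$. As
$\varphi$ is bounded, $u$ differs by a bounded function from the $A$-Lipschitz function
$\hat\psi(\exp(\sqrt{-1}s\xi))$. Its slopes at $\pm\infty$ therefore lie in $[-A,A]$, and so do
all its slopes. Thus $|u(1)-u(0)|\le A$, and the lemma follows by $K$-invariance.
\end{proof}

\subsection{Standard results}
The following consequence of Perelman's estimates and entropy formula is also the starting point
of \cite{LTZ}; see \cite{Pe,ST,Se}. Here $J$ is the complex structure of $M$.

\begin{theo}\label{perelman}
Along a type I solution of \eqref{flow} the diameter is bounded. Every sequence $t_i\to\infty$
has a subsequence for which there are a compact K\"ahler-Ricci soliton
$(M_\infty,J_\infty,g_\infty)$ and diffeomorphisms $F_i:M_\infty\to M$ with
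\[
F_i^*g(t_i)\to g_\infty,\qquad F_i^*J\to J_\infty\qquad\text{in }C^\infty.
\]
\end{theo}

Next, let $\omega\in2\pi c_1(M)$ be a K\"ahler metric with
\begin{equation}\label{bounds}
|\Rm(\omega)|\le\Lambda,\qquad \diam(M,\omega)\le D.
\end{equation}
We need three classical inequalities. In them and in Section 3, $c$ and $C$ denote positive
constants that depend only on $\Lambda$, $D$ and the data fixed above.

\smallskip
(a) \emph{The Heintze-Karcher inequality} \cite{HK}. If a closed connected Riemannian manifold
$N^m$ has sectional curvature at least $-\lambda^2$ and diameter at most $D$, and $L^k\subset N$
is a closed minimal submanifold with $k<m$, then
\[
\vol(N)\le\vol(L)\,\vol(S^{m-k-1})\int_0^D\cosh^k(\lambda r)
\Big(\frac{\sinh(\lambda r)}{\lambda}\Big)^{m-k-1}dr.
\]
As $V$ is fixed, every closed minimal submanifold of $(M,\omega)$ has volume at least $c$.

\smallskip
(b) \emph{The lower bound for the Green function} \cite[Section 3]{BM}. If $\Delta u\ge-b$ for a
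constant $b\ge0$, then $\int_M(\sup_Mu-u)\,\omega^n\le Cb$. Applied to $h$ and $-h$, this gives
$|h|\le C$. Restricting the integral to $U$ gives
\begin{equation}\label{green}
\sup_Mu\le\sup_Uu+Cb\Big(\int_U\omega^n\Big)^{-1}.
\end{equation}

\smallskip
(c) \emph{The Chern-Lu inequality} \cite{Lu}. For some $B=B(\Lambda,\hat\omega)>0$,
\[
\Delta\log\tr_\omega\hat\omega\ge-B-B\tr_\omega\hat\omega.
\]

\section{An a priori estimate for invariant metrics}

The main result of this section does not involve the flow.

\begin{prop}\label{estimate}
If $\omega\in\mathcal H$ satisfies \eqref{bounds}, then there is $z\in Z$ such that
\[
C^{-1}\hat\omega\le z^*\omega\le C\hat\omega.
\]
\end{prop}

The element $z$ is provided by the following lemma.

\begin{lem}\label{orbit}
Let $\omega\in\mathcal H$.
\begin{itemize}
\item[(1)] $K\subset M$ is Lagrangian, and $\vol(K,\omega)=c_0\,\rho_\omega(e)^{1/2}$ with
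$c_0>0$ independent of $\omega$.
\item[(2)] There is $z\in Z$ such that $K$ is minimal in $(M,z^*\omega)$.
\end{itemize}
\end{lem}

\begin{proof}
(1) On $G$ we have $\omega=d\eta$ with $\eta=\frac{\sqrt{-1}}2(\bar\partial-\partial)\psi$. The
restriction of $\eta$ to $K$ is a bi-invariant form on a Lie group, hence closed. So
$\omega|_K=0$. It follows that $g(X_j,\overline{X_k})=\frac12g(\xi_j,\xi_k)$ along $K$. This
matrix is constant on $K$ by right invariance, which gives the volume formula.

(2) The function $\rho_\omega$ is continuous on $M$ and vanishes on $M\setminus G$, and $Z$ is
closed in $G$. So $\rho_\omega|_Z$ has a maximum point $z$. Since
$\rho_{z^*\omega}=\rho_\omega\circ z$, we may replace $\omega$ by $z^*\omega$ and assume that
$z=e$. By (1), $K$ then has the largest volume among its translates by $Z$.

The mean curvature vector $H$ of $K$ is $K\times K$-invariant. Its value at $e$ is fixed by
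$\Ad K$, so it is an element $\zeta\in\mathfrak z$. The vector field $\zeta$ is
$K\times K$-invariant too, hence $\zeta=H$ along $K$. The first variation formula gives
\[
0=\frac{d}{ds}\Big|_{s=0}\vol\big(\exp(s\zeta)K,\omega\big)=-\int_K|H|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{estimate}]
Replace $\omega$ by the metric $z^*\omega$ of Lemma \ref{orbit}, which still satisfies
\eqref{bounds}. As $K$ is minimal, (a) and Lemma \ref{orbit}(1) give
\begin{equation}\label{key}
\rho(e)\ge c.
\end{equation}
Since $|h|\le C$ by (b), we get $\psi(e)\le C$. Then $\psi\le C$ on $U$ by Lemma \ref{lipschitz},
and
\begin{equation}\label{mass}
\int_U\omega^n=\int_Ue^{-\psi-h}\,dV_G\ge c.
\end{equation}

By \eqref{MA} we have $\hat\Delta\varphi\ge-n$ and $\Delta(-\varphi)\ge-n$. Apply \eqref{green}
to $\varphi$ with the fixed metric $\hat\omega$, and to $-\varphi$ with the metric $\omega$, using
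\eqref{mass}. This yields
\[
\sup_M\varphi\le\sup_U\varphi+C,\qquad \inf_M\varphi\ge\inf_U\varphi-C.
\]
Lemma \ref{lipschitz}, applied to $\psi$ and $\hat\psi$, gives $\osc_U\varphi\le4A$. As $\varphi$
vanishes somewhere, we conclude that $|\varphi|\le C$ on $M$.

Finally, $\Delta\varphi=n-\tr_\omega\hat\omega$, so (c) gives
\[
\Delta\big(\log\tr_\omega\hat\omega-(B+1)\varphi\big)\ge\tr_\omega\hat\omega-C.
\]
By the maximum principle and the bound on $\varphi$, we have $\hat\omega\le C\omega$. By
\eqref{MA} we also have $\omega^n\le C\hat\omega^n$. Together these imply $\omega\le C\hat\omega$.
\end{proof}

\begin{rem}
If $G$ is semisimple, then $\mathfrak z=0$ and $K$ is minimal for every $\omega\in\mathcal H$. In
this case the Gauss equation can replace (a). The induced metric on $K$ is $\sum_j\lambda_jB_j$,
where $-B_j$ is the Killing form of the simple ideal $\mathfrak k_j$. Its scalar curvature is
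$\sum_j\dim\mathfrak k_j/(4\lambda_j)$, and by minimality this is at most $C|\Rm(\omega)|(e)$.
Hence every $\lambda_j\ge c$, which proves \eqref{key}.
\end{rem}

\section{Proof of Theorem \ref{main}}

We first check that uniform equivalence of the metrics prevents the complex structure from
jumping.

\begin{lem}\label{nojump}
Let $\omega(t)$ be a type I solution, and let $t_i$ and $M_\infty$ be as in Theorem
\ref{perelman}. Suppose that $C^{-1}\hat\omega\le z_i^*\omega(t_i)\le C\hat\omega$ for some
$z_i\in Z$ and some $C$ independent of $i$. Then $M_\infty$ is biholomorphic to $M$. In
particular, $M$ has a K\"ahler-Ricci soliton.
\end{lem}

\begin{proof}
Put $\Phi_i=z_i^{-1}\circ F_i$. Then $\Phi_i^*z_i^*g(t_i)\to g_\infty$ and
$\Phi_i^*J\to J_\infty$. So the maps $\Phi_i:(M_\infty,g_\infty)\to(M,\hat g)$ are uniformly
bi-Lipschitz, and a subsequence converges uniformly to a homeomorphism $\Phi$. Moreover,
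\[
J\circ d\Phi_i-d\Phi_i\circ J_\infty=d\Phi_i\circ(\Phi_i^*J-J_\infty)\to0
\]
uniformly. In holomorphic charts this says that $\bar\partial\Phi_i\to0$, so $\bar\partial\Phi=0$
in the sense of distributions. Thus $\Phi$ is a holomorphic bijection, hence a biholomorphism.
\end{proof}

\begin{lem}\label{futaki}
If $G$ is semisimple, every K\"ahler-Ricci soliton on $M$ is K\"ahler-Einstein.
\end{lem}

\begin{proof}
For a holomorphic vector field $X$, the Futaki invariant $\mathrm{Fut}(X)=\int_MX(h)\,\omega^n$
does not depend on $\omega\in2\pi c_1(M)$ \cite{Fu}. Computing it with $\hat\omega$ shows that
$\mathrm{Fut}(X)=\mathrm{Fut}(X')$, where $X'$ is the average of $X$ over $K\times K$. Now $X'(e)$
is fixed by $\Ad K$, so it is zero. Hence the holomorphic field $X'$ vanishes on the maximally
totally real submanifold $K$, and therefore on $M$. So $\mathrm{Fut}\equiv0$. For a soliton, take
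$X=\nabla^{1,0}h$ to get $\int_M|\partial h|^2\omega^n=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By uniqueness of solutions of \eqref{flow}, $\omega(t)\in\mathcal H$ for all $t$. Suppose that
the solution is of type I. By Theorem \ref{perelman}, \eqref{bounds} holds uniformly in $t$, so
Proposition \ref{estimate} verifies the hypothesis of Lemma \ref{nojump}. Thus $M$ has a
K\"ahler-Ricci soliton, which is K\"ahler-Einstein by Lemma \ref{futaki}. This is a
contradiction.
\end{proof}

\section{Holomorphic vector fields and arbitrary initial metrics}

The following proposition holds on every Fano manifold.

\begin{prop}\label{fields}
Let $\omega(t)$ be a type I solution of \eqref{flow} and $X$ a holomorphic vector field on $M$.
Then $\sup_{t\ge0}\|X\|_{C^k(g(t))}<\infty$ for every $k$.
\end{prop}

In this section constants may depend on the solution but not on $t$, and norms are taken with
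respect to $g(t)$. By Theorem \ref{perelman}, the Poincar\'e inequality, elliptic estimates and
interpolation inequalities hold for $g(t)$ with uniform constants. In particular $h$ is bounded
in every $C^k$, because $\Delta h=R-n$.

Locally $\ddb\log\nu=-\omega$. Differentiating in $t$ gives $\partial_t\nu=(h+a)\nu$, where the
constant $a=a(t)$ is determined by $\int_M(h+a)\nu=0$. Set
\[
v=\Delta h+|\partial h|^2+h+a.
\]
Then $\int_Mv\,\nu=0$, and $v$ is bounded in every $C^k$. We show that $v$ controls the growth of
$X$ and that $v$ is integrable in time.

\begin{lem}\label{growth}
Define $\theta$ by $L_X\nu=-\theta\nu$. Then
\[
\frac d{dt}\int_M|\theta|^2\nu\le\int_Mv\,|\theta|^2\nu.
\]
\end{lem}

\begin{proof}
We have $\int_M\theta\,\nu=0$, and locally $\theta=-\partial_jX^j-X(\log\nu)$. It follows that
\begin{equation}\label{theta}
X^j=g^{j\bar k}\theta_{\bar k},\qquad \Delta\theta+g^{j\bar k}h_j\theta_{\bar k}+\theta=0,
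\end{equation}
and that $\partial_t\theta=-X(h)=\Delta\theta+\theta$. Therefore
\[
\partial_t|\theta|^2=\Delta|\theta|^2+2|\theta|^2-|\partial\theta|^2-|\bar\partial\theta|^2.
\]
Integrating by parts, with $\Delta e^h=(\Delta h+|\partial h|^2)e^h$, we obtain
\[
\frac d{dt}\int_M|\theta|^2\nu=\int_Mv\,|\theta|^2\nu
+\int_M\big(2|\theta|^2-|\partial\theta|^2-|\bar\partial\theta|^2\big)\nu.
\]
Futaki's weighted Poincar\'e inequality \cite[Section 2.4]{Fu} states that
$\int_M|u|^2\nu\le\int_M|\bar\partial u|^2\nu$ for every complex-valued $u$ with
$\int_Mu\,\nu=0$. Taking $u=\theta$ and $u=\bar\theta$ shows that the last integral is
nonpositive.
\end{proof}

For the integrability we use Perelman's entropy \cite{Pe},
\[
\mu(g)=\inf\Big\{\int_M\big(\tfrac12(S_g+|\nabla f|^2)+f\big)e^{-f}dV_g\ \Big|\
\int_Me^{-f}dV_g=1\Big\},
\]
where $S_g$ is the Riemannian scalar curvature. For a minimizer $f$, put
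$E=\Ric(g)+\nabla^2f-g$. Sun and Wang \cite[Lemmas 2.2 and 3.1]{SW} proved the following
\L ojasiewicz inequality. \emph{A compact gradient shrinking soliton $g_\infty$, normalized by
$\Ric(g_\infty)+\nabla^2f_\infty=g_\infty$, has a $C^{k,\gamma}$-neighbourhood $(k\gg1)$ in which
the minimizer $f\in C^{k,\gamma}$ is unique, depends real-analytically on $g$, and satisfies}
\[
|\mu(g)-\mu(g_\infty)|^\alpha\le C\|E\|_{L^2}
\]
\emph{for some constants $C>0$ and $\alpha\in[\frac12,1)$.}

\begin{lem}\label{length}
Along a type I solution, $\int_0^\infty\sup_M|v|\,dt<\infty$.
\end{lem}

\begin{proof}
The entropy $\mu(g(t))$ is nondecreasing, and its limit $\mu_\infty$ is the entropy of every
soliton arising in Theorem \ref{perelman}. Put $\delta(t)=\mu_\infty-\mu(g(t))\ge0$ and
$\varepsilon(t)^2=\int_M|E|^2e^{-f}dV_g$. There are $T$, $C$ and $\alpha\in(0,1)$ such that, for
$t\ge T$, the minimizer $f$ is unique, is smooth in $t$, and
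\begin{equation}\label{loj}
\|f\|_{C^1}\le C,\qquad \delta^\alpha\le C\varepsilon.
\end{equation}
Indeed, otherwise this would fail at times $t_i\to\infty$ with $C=i$ and $\alpha=1-1/i$. Since
$\delta(t_i)\to0$, Theorem \ref{perelman} would then contradict the result of Sun and Wang.

For $t\ge T$, Perelman's formula reads $\delta'=-\frac12\varepsilon^2$. Choose $\beta\in(0,1)$
with $\kappa=1-(2-\beta)\alpha>0$. While $\delta>0$, \eqref{loj} gives
\[
-(\delta^\kappa)'=\tfrac\kappa2\,\delta^{-(2-\beta)\alpha}\varepsilon^2\ge c\,\varepsilon^\beta.
\]
If $\delta$ reaches zero, then $\varepsilon$ vanishes from then on. In either case
$\int_T^\infty\varepsilon^\beta dt<\infty$.

It remains to compare $v$ with $\varepsilon$. Let $w=h+f+\mathrm{const}$ with $\int_Mw\,\nu=0$.
Then $\tr_gE=2\Delta w$. The Euler-Lagrange equation of $f$ is
\[
2\Delta f-|\partial f|^2+f+\Delta h+n-\mu=0.
\]
Adding it to the definition of $v$, we get
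\[
v=2\Delta w+\operatorname{Re}\langle\partial w,\partial(h-f)\rangle+w+\mathrm{const}.
\]
Now $v$ has $\nu$-mean zero, and $h,f$ are bounded in $C^1$. So the Poincar\'e inequality gives
\[
\|v\|_{L^2}\le C\big(\|\Delta w\|_{L^2}+\|\partial w\|_{L^2}+\|w\|_{L^2}\big)
\le C\|\Delta w\|_{L^2}\le C\varepsilon.
\]
Since $v$ is bounded in every $C^k$, interpolation yields
$\sup_M|v|\le C\|v\|_{L^2}^\beta\le C\varepsilon^\beta$, which is integrable.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fields}]
By Lemmas \ref{growth} and \ref{length} and Gronwall's inequality, $\int_M|\theta|^2\nu$ is
bounded in $t$. The elliptic equation in \eqref{theta} then bounds $\theta$ in every $C^k$, and
hence also $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Suppose that $\omega(t)$ is of type I, and take $t_i$ and $F_i$ as in Theorem \ref{perelman}.
Using the Haar probability measure, define
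\[
\omega_i'=\int_{K\times K}\sigma^*\omega(t_i)\,d\sigma\in\mathcal H.
\]
As $K\times K$ is compact and connected, each $\sigma$ is the exponential of an element of a
fixed ball in $\mathfrak k\oplus\mathfrak k$. Apply Proposition \ref{fields} to a basis of this
Lie algebra. It shows that $F_i^{-1}\sigma F_i$ is the time-one map of a vector field on
$M_\infty$ whose $C^3(g_\infty)$-norm is bounded independently of $i$ and $\sigma$. So these
diffeomorphisms and their inverses are uniformly bounded in $C^3$. Consequently the metrics
\[
F_i^*\sigma^*g(t_i)=(F_i^{-1}\sigma F_i)^*F_i^*g(t_i)
\]
are uniformly bounded in $C^2$ and uniformly equivalent to $g_\infty$. The same is then true of
their averages over $\sigma$.

Therefore $\omega_i'$ satisfies \eqref{bounds} uniformly in $i$, and
$C^{-1}\omega_i'\le\omega(t_i)\le C\omega_i'$. Proposition \ref{estimate}, applied to
$\omega_i'$, gives $z_i\in Z$ with $C^{-1}\hat\omega\le z_i^*\omega(t_i)\le C\hat\omega$. By
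Lemma \ref{nojump}, $M$ has a K\"ahler-Ricci soliton. If $G$ is semisimple, this soliton is
K\"ahler-Einstein by Lemma \ref{futaki}. In both cases the hypothesis is contradicted.
\end{proof}

\end{document}
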